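\documentclass[prc,aps,onecolumn,amsmath,amssymb,nofootinbib]{revtex4}

\begin{document}

\title{Strangeness lumps and the limits of MEMO enhancement at FAIR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether local fluctuations of net strangeness raise the yields of metastable exotic multi-hypernuclear objects (MEMOs), as suggested by Steinheimer et al. We use a Boltzmann hadron gas with all multi-strange species, at given temperature and baryon chemical potential, and conserve strangeness exactly in each freeze-out cell. For cells holding more than a few strange hadrons, we prove that the yield of any cluster with $s\ge3$ strange quarks is a strictly convex function of the net strangeness. Broadening the strangeness distribution at fixed mean therefore always raises the yield. The grand canonical prediction, however, corresponds to the full thermal width. If quark pairs are produced independently, we show that the yield exceeds this prediction by at most a factor $\max\{1,\gamma,\sqrt r\}^s$. Here $\gamma$ is the mean supply of strange quarks relative to equilibrium and $r$ is the local quark to antiquark ratio. Without oversaturation, random lumps then give no enhancement, and a systematic excess of 20\% gives at most a factor $1.4$ to $2.5$ for $s=4$ to $10$.
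\end{abstract}

\maketitle

A central Pb+Pb collision at a few tens of GeV per nucleon creates of order one hundred strange quarks in baryon-rich matter. The energy range of FAIR and the SPS is thus a natural place to look for bound states with many units of strangeness. The candidates include collapsed nuclei \cite{Bodmer}, the $H$ di-baryon \cite{Jaffe} and MEMOs \cite{Schaffner}.

Steinheimer, Mitrovski, Schuster, Petersen, Bleicher and St\"ocker \cite{SMS} predicted yields and spectra of such objects in a hybrid of transport and hydrodynamics, with a grand canonical, locally strangeness-neutral freeze-out. They also found that local neutrality fails in the UrQMD transport model. Single events contain lumps of net strangeness, and at midrapidity strange quarks outnumber antiquarks by about 20\%. They suggested that this might enhance MEMO production and proposed to propagate the strangeness density explicitly, but did not determine the effect. Later thermal and coalescence calculations have refined the predictions for hypernuclei \cite{Andronic,Steinheimer12,Reichert,Jaingarm}. To our knowledge they give no general statement on the sign or size of this effect.

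The closest earlier work is by Koch, Majumder and Randrup \cite{KMR}. They averaged canonical yields over the net strangeness trapped in a plasma blob, taken as the difference of two Poisson numbers. For a pure kaon gas they showed by a large-volume expansion that the yield exceeds the grand canonical value when this distribution is wider than the thermal one. They treated kaons in the full hadron gas numerically. Toneev and Parvan \cite{TP} gave canonical formulas and recurrences for nonzero net strangeness. Inhomogeneous freeze-out has been modelled by superposing grand canonical domains \cite{DPZ}, and low moments of density fluctuations have been included in coalescence \cite{Sun}.

We adopt the canonical average of Ref.~\cite{KMR} and allow an arbitrary distribution of the net strangeness. A MEMO may carry more strange quarks than an average cell contains, so we expand neither in the inverse volume nor in the fluctuation amplitude. Our new results are a convexity theorem for the hadron gas with $\Xi$ and $\Omega$ included, the ordering of yields which follows from it, and an upper limit on the enhancement for independent pair production. All of them are analytic.

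\section{MEMO yields at fixed strangeness}

A cell is a patch of the freeze-out hypersurface within which strangeness is equilibrated. The temperature, the flow and the chemical potentials $\mu_B$, $\mu_Q$ may vary over the patch and from event to event. All statements refer to given values of these fields. As in Ref.~\cite{SMS}, strange quarks count as positive.

Let $z_i$ be the Cooper-Frye multiplicity of species $i$ from the cell, with Boltzmann statistics. Let $N_j$ be the sum of the $z_i$ over all hadrons of net strange quark number $j=\pm1,\pm2,\pm3$. The strange chemical potential is that of the neutral reference calculation, so that
\begin{equation}
\sum_{j>0}jN_j=\sum_{j>0}jN_{-j}\equiv n_0 .
\end{equation}
We assume that the earlier dynamics gives the cell a net strangeness $S$ with probability $P(S)$, and that everything else equilibrates at this $S$. The hadron multiplicities are then independent Poisson numbers conditioned on $S$. Their partition function $Z(S)$ is defined by
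\begin{equation}
\sum_S Z(S)\,t^S=\exp\Big(\sum_jN_jt^j\Big). \label{gen}
\end{equation}
A cluster $X$ with $s$ strange quarks is rare, and we treat it to first order in $z_X$. Its yield at fixed $S$ is $z_XY_s(S)$ \cite{TP}, and its mean yield is $z_XR_s$, with
\begin{equation}
Y_s(S)=\frac{Z(S-s)}{Z(S)},\qquad R_s[P]=\sum_SP(S)\,Y_s(S). \label{R}
\end{equation}
Thus $R_s$ is the enhancement over the locally neutral grand canonical yield. It multiplies the whole momentum spectrum from the cell. It also multiplies every factorial moment of primordial hadrons with total strangeness $s$, so it applies to their coalescence within the cell as well.

Both standard ensembles are special cases. Setting $S=0$ in every event gives the usual canonical factor $Y_s(0)$ \cite{CRS}. The grand canonical ensemble with an additional fugacity $\lambda$ has
\begin{equation}
P_\lambda(S)\propto\lambda^SZ(S),\qquad R_s[P_\lambda]=\lambda^s , \label{gc}
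\end{equation}
as a shift of the summation index shows. Its mean strangeness is $m(\lambda)=\sum_jjN_j\lambda^j$.

\medskip\noindent
{\bf Result 1.} {\it Suppose that
\begin{equation}
N_{\pm1}>\sqrt{6N_{\pm2}}+8\,(3N_{\pm3})^{1/3} \label{size}
\end{equation}
for both signs. Then $Y_s$ is strictly increasing in $S$ for $s\ge1$, and strictly convex in $S$ for $s\ge3$. The sums $F_l=\sum_{k=l}^3kN_kY_k$ with $l=1,2$ are convex as well.}
\medskip

Condition (\ref{size}) is a lower limit on the cell size, and we assume it from now on. If $N_2\le0.07N_1$ and $N_3\le0.003N_1$, it holds for $N_1\ge4$, and likewise for the other sign. Such ratios are typical of central Pb+Pb collisions at $30$--$40A$ GeV \cite{NA49}, where a cell may therefore be as small as about a twentieth of the fireball. A gas of singly strange hadrons satisfies (\ref{size}) at any size.

The proof has two steps. We first show that
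\begin{equation}
\det\big[Z(S_a-j_b)\big]_{a,b=1}^k>0\quad\text{for } k\le3,\quad S_1<\dots<S_k,\quad j_1<\dots<j_k . \label{TP}
\end{equation}
By (\ref{size}), the function (\ref{gen}) is a product of $\exp(at+a'/t)$, with $a,a'>0$, and at most four factors of the form
\begin{equation}
\exp(u+u^2/6)\qquad\text{or}\qquad\exp(u+u^3/1536). \label{blocks}
\end{equation}
Here $u=\sqrt{6N_{\pm2}}\,t^{\pm1}$ in the first case and $u=8(3N_{\pm3})^{1/3}t^{\pm1}$ in the second.

The coefficients of $\exp(at+a'/t)$ are proportional to the transition probabilities of a continuous-time nearest-neighbour random walk. By the Karlin-McGregor theorem \cite{KM}, their determinants (\ref{TP}) are proportional to the probability that $k$ independent walkers go from the $j_b$ to the $S_b$ without meeting. Hence they are positive.

Let $h_n$ be the Taylor coefficients of either function in (\ref{blocks}), with $h_n=0$ for $n<0$. The Appendix proves that all minors of the matrix $[h_{n-j}]$ of order $k\le3$ with consecutive columns $j$ are nonnegative. Substituting $u=ct^{\pm1}$ preserves this, since it only rescales rows and columns and possibly reverses the order of both.

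Now suppose that a sequence $g$ has property (\ref{TP}). The Cauchy-Binet formula gives
\begin{equation}
\det\big[(g*h)(S_a-j_b)\big]=\sum_{n_1<\dots<n_k}\det\big[g(S_a-n_c)\big]\,\det\big[h_{n_c-j_b}\big],
\end{equation}
where the sum converges absolutely. For consecutive $j_b$ no term is negative. The term with $n_c=j_c$ is positive, because its second factor is $h_0^k=1$. Fekete's criterion \cite{Karlin} states that all minors of order up to $k$ are positive if those with consecutive rows and columns are. Thus $g*h$ again has property (\ref{TP}). Multiplying in the factors one at a time proves (\ref{TP}).

In the second step we combine (\ref{TP}) with strangeness conservation. The case $k=2$ says that $Y_s$ increases for $s\ge1$. Let $[i,j,k]$ be the determinant with columns $Y_i,Y_j,Y_k$ and rows $S-1,S,S+1$. By (\ref{TP}) it is positive for $i<j<k$. Applying $t\,d/dt$ to (\ref{gen}) gives
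\begin{equation}
S=\sum_jjN_jY_j(S). \label{sum}
\end{equation}
The second difference of any function $f$ is the determinant with columns $1,S,f$ on the same three rows. Since $Y_0=1$, we obtain
\begin{equation}
Y_s(S+1)-2Y_s(S)+Y_s(S-1)=\sum_{j<0}|j|N_j\,[j,0,s]+\sum_{j>0}jN_j\,[0,j,s]. \label{conv}
\end{equation}
Only terms with $j>s$ can be negative, and there are none for $s\ge3$. The term $j=-1$ is positive. In the second difference of $F_l$, the terms $jkN_jN_k[0,j,k]$ with $j,k\ge l$ cancel by antisymmetry. All other terms have $j<k$ and are nonnegative. This proves Result 1.

The restriction to $s\ge3$ is necessary. For $S\ge0$ the functions $Y_{-j}(S)=1/Y_j(S+j)$ with $j>0$ are bounded, so (\ref{sum}) gives $N_jY_j=O(S)$. In particular $Y_s\le Y_1^s$ grows at most polynomially. If $N_3>0$, then $Y_1(S)^3\le Y_3(S+2)=O(S)$. In that case $Y_1$ and $Y_2$ increase more slowly than linearly and cannot be convex.

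Some condition on the cell size is also necessary. Let all $N_j$ tend to zero at fixed positive ratios. Then $Y_3(2)$ stays bounded, while $Y_3(3)\simeq1/N_3$ exceeds $Y_3(4)\simeq1/[N_3+N_2^2/(2N_1)]$, so $Y_3$ has a local maximum. We do not claim that the constants in (\ref{size}) are optimal.

\section{Fluctuations}

We call $P'$ broader than $P$ if it is the distribution of $S+\Delta S$, where $S$ has distribution $P$ and $\Delta S$ has mean zero for every value of $S$. This is the convex order of probability theory \cite{SS}. It covers any additional separation of strangeness which leaves the mean unchanged. All distributions are assumed to have finite moments.

\medskip\noindent
{\bf Result 2.} {\it Let $s\ge3$. If $P'$ is broader than $P$ and differs from it, then $R_s[P']>R_s[P]$. In particular, $R_s>1$ for distributions strictly broader than the thermal one, $P_{\lambda=1}$, and $R_s<1$ for strictly narrower ones. If $P$ has mean zero and $-L\le S\le M$, with positive integers $L$ and $M$, then
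\begin{equation}
Y_s(0)\le R_s[P]\le\frac{M\,Y_s(-L)+L\,Y_s(M)}{L+M}, \label{range}
\end{equation}
and both limits are attained.}
\medskip

The first statement is Jensen's inequality for $Y_s$, applied at each value of $S$. The second follows from (\ref{gc}). The lower limit in (\ref{range}) is the case $S=0$. The upper limit holds because $Y_s$ lies below its chord, and it is reached when $S$ takes only the values $-L$ and $M$.

Exact local neutrality is therefore the least favourable case for MEMO production. Strangeness distillation \cite{GKS} raises the yield to the extent that it broadens $P$ at given $T$ and $\mu_B$. In this sense the expectation of Ref.~\cite{SMS} is correct. Lumps in a single event, however, do not by themselves imply a gain over the grand canonical calculation, which already contains lumps of variance $\sum_jj^2N_j$.

This matters if the strangeness density is propagated event by event. Suppose that one solves $m(\lambda)=S$ in each cell and inserts the solution $\lambda(S)$ into the grand canonical formula. The distribution $P_{\lambda(S)}$ is broader than the sharp value $S$, so Result 2 gives
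\begin{equation}
\lambda(S)^s>Y_s(S)\qquad\text{for every $S$ and every } s\ge3 . \label{double}
\end{equation}
This procedure always overestimates the yield, because it adds thermal noise to a cell whose strangeness is already known. Such double counting is familiar for cumulants of conserved charges \cite{SK}. For MEMOs it affects the mean multiplicity.

A singly strange gas with $N_1=N_{-1}=4$ shows how large the error can be. Here $Z(S)=I_S(8)$, and $\lambda(S)=e^\phi$ with $\sinh\phi=S/8$. Let $S$ be thermally distributed, so that the correct answer is $R_s=1$. For even $s$ the average $\langle\lambda(S)^s\rangle=\langle\cosh s\phi\rangle$ is that of a polynomial in $S$. It follows from the cumulants of $S$, which equal $8$ at even order and vanish at odd order. For example, $\langle S^2\rangle=8$ and $\langle S^4\rangle=200$ give $\langle\cosh4\phi\rangle=1+\langle S^2\rangle/8+\langle S^4\rangle/512=2.39$. Table \ref{tab} shows that the spurious factor exceeds $100$ for $s=10$.

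\begin{table}[t]
\begin{tabular}{|l|c|c|c|c|}
\hline
Cluster & $s$ & $Y_s(0)$ & $\langle\lambda(S)^s\rangle$ & Limit (\ref{bound})\\ \hline\hline
$\{\Xi^-,\Xi^0\}$, $\{4\Lambda\}$, $\{d,\Xi^-,\Xi^0\}$, $\{2\Lambda,2\Sigma^-\}$, ${}^{7}_{\Xi^0\Lambda\Lambda}$He & 4 & 0.35 & 2.39 & 1.44\\ \hline
$\alpha_q$, $\{2\Lambda,2\Xi^-\}$, $\{2n,2\Lambda,2\Xi^-\}$ & 6 & 0.10 & 6.65 & 1.73\\ \hline
$\{2\Xi^-,2\Xi^0\}$ & 8 & 0.020 & 25.4 & 2.07\\ \hline
$\{2\Lambda,2\Xi^0,2\Xi^-\}$ & 10 & 0.0027 & 127 & 2.49\\ \hline
\end{tabular}
\caption{Yields of the clusters of Ref.~\cite{SMS} with $s\ge3$, relative to the neutral grand canonical value. The third and fourth columns refer to a singly strange gas with $N_{\pm1}=4$. They give the factors for exact local neutrality and for double-counted thermal noise. The last column is the upper limit for independent pair production with $r=1.2$ and $\gamma\le\sqrt{1.2}$. It holds for every hadron gas obeying (\ref{size}).\label{tab}}
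\end{table}

We now ask how large $R_s$ can be if strange quarks are created in independent pairs. We assume that the pairs form a Poisson process, and that different pairs move independently until the strangeness of the cell is frozen. The production profile is arbitrary. Quark and antiquark may move differently, as they do when bound in a hyperon and a kaon, and may be correlated with each other in any way. The total strangeness vanishes in every event.

Let $\gamma n_0$ be the mean number of strange quarks delivered to the cell and $\gamma n_0/r$ the mean number of antiquarks. Thus $r$ is the local $s/\bar s$ ratio.

\medskip\noindent
{\bf Result 3.} {\it For independent pair production and every $s\ge3$,
\begin{equation}
R_s\le\lambda_*^{\,s},\qquad\lambda_*=\max\{1,\gamma,\sqrt r\}. \label{bound}
\end{equation}
If $r=1$ and $\gamma<1$, then $R_s<1$. Clusters with one or two strange quarks obey
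\begin{equation}
R_2\le\lambda_*^2+\frac{3N_3}{2N_2}\lambda_*^3,\qquad
R_1\le\lambda_*+\frac{2N_2\lambda_*^2+3N_3\lambda_*^3}{N_1}. \label{low}
\end{equation}}

To prove this, let $\nu_1$ be the mean number of pairs which leave only their quark in the cell, and $\nu_{-1}$ the mean number which leave only their antiquark. Set $\nu_j=0$ for $|j|>1$. Pairs with both partners inside do not contribute to $S$. Hence $S$ is the difference of two independent Poisson numbers, with
\begin{equation}
\nu_1\le\gamma n_0,\qquad\nu_1-\nu_{-1}=\gamma n_0(1-1/r).
\end{equation}
We compare this with $P_{\lambda_*}$, whose mean quark and antiquark numbers are $n_\pm=\sum_{j>0}jN_{\pm j}\lambda_*^{\pm j}$. Since $\lambda_*\ge1$, we have $n_+\ge\lambda_*n_0$ and $n_-\le n_0/\lambda_*$. With $\lambda_*\ge\gamma$ and $\lambda_*^2\ge r$ this gives
\begin{equation}
n_+\ge\nu_1,\qquad n_+-n_-\ge\lambda_*n_0(1-\lambda_*^{-2})\ge\nu_1-\nu_{-1}. \label{dom}
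\end{equation}

We connect the two distributions by the standard interpolation for compound Poisson variables \cite{BBM}. For $0\le\tau\le1$ let $S_\tau=\sum_jjK_j$, where the $K_j$ are independent Poisson numbers with means $(1-\tau)\nu_j+\tau N_j\lambda_*^j$. For a function $f$ of polynomial growth, differentiating the Poisson weights gives
\begin{equation}
\frac{d}{d\tau}\langle f(S_\tau)\rangle=\sum_j(N_j\lambda_*^j-\nu_j)\,G(j),\qquad G(j)=\langle f(S_\tau+j)-f(S_\tau)\rangle .
\end{equation}
Let $f$ be increasing and convex. Then so is $G$, and $G(0)=0$. The slopes $\alpha=G(1)$ and $\beta=-G(-1)$ satisfy $\alpha\ge\beta\ge0$. Moreover $G(j)\ge j\alpha$ for $j>0$ and $G(j)\ge j\beta$ for $j<0$, with equality at $j=\pm1$. The coefficients with $|j|>1$ are nonnegative, so (\ref{dom}) yields
\begin{equation}
\frac{d}{d\tau}\langle f(S_\tau)\rangle\ge(\alpha-\beta)(n_+-\nu_1)+\beta\big[(n_+-n_-)-(\nu_1-\nu_{-1})\big]\ge0 . \label{mono}
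\end{equation}
By Result 1 we may take $f=Y_s$, and (\ref{gc}) then gives (\ref{bound}). For $r=1$ and $\gamma<1$ the first term in (\ref{mono}) is strictly positive. Finally, $f=F_l$ gives $\sum_{k\ge l}kN_kR_k\le\sum_{k\ge l}kN_k\lambda_*^k$. Keeping only the first term on the left proves (\ref{low}).

The same proof allows neutral production processes which deposit two or three units at once, such as a string that emits a $\Xi$. Their mean numbers must satisfy $\nu_j\le N_j\lambda_*^j$ for $|j|=2,3$, and $\nu_{\pm1}$ is replaced by $\sum_{j>0}j\nu_{\pm j}$ in (\ref{dom}) and (\ref{mono}).

The limit (\ref{bound}) can be reached. Take a singly strange gas in which no pair has both partners in the cell. For $\gamma=\sqrt r\ge1$ one has $P=P_{\lambda_*}$, so equality holds at every cell size. For any $\gamma\ge\max\{1,\sqrt r\}$, equality is approached as $n_0\to0$, since the single term $P(s)Y_s(s)$ in (\ref{R}) tends to $\gamma^s$.

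Thermal fits at AGS and SPS energies do not indicate an oversaturation of strangeness \cite{BMG}. For $\gamma\le1$ and $r=1$, Result 3 shows that random lumps cannot enhance any cluster with $s\ge3$. Only a systematic excess of quarks can do so. Reference \cite{SMS} found an excess of about 20\% in momentum space. If we take this as the value in a cell, we obtain the limits in the last column of Table \ref{tab}. For the $H$ di-baryon and ${}^{6}_{\Lambda\Lambda}$He, Eq.~(\ref{low}) then gives $R_2<1.3$ if $N_3\le0.05N_2$. A tenfold enhancement of $\{2\Xi^-,2\Xi^0\}$ would require $\gamma>1.33$ or $r>1.77$, or else correlations between different pairs.

We have shown that the yield of a cluster with three or more strange quarks is strictly convex in the net strangeness of its freeze-out cell. This fixes the direction in which fluctuations of any amplitude act, and it identifies the thermal distribution as the point where the grand canonical yield is recovered. For independent pair production, the neutral grand canonical yields and spectra, multiplied cell by cell by $\lambda_*^s$, are upper limits. Large gains from strangeness separation at FAIR would thus need oversaturation, a much stronger asymmetry, or a collective mechanism.

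These statements hold for an ideal Boltzmann gas under condition (\ref{size}), with energy, baryon number and electric charge treated grand canonically. They do not include a shift of $T$ or $\mu_B$ that is correlated with $S$. The independence of the pairs is an assumption of Result 3, which we have not tested in UrQMD. A transport calculation can avoid it by recording $P(S)$ and using Eq.~(\ref{R}) directly.

\appendix*
\section{Positivity of the minors}

For either function in (\ref{blocks}) put $y_n=h_{n-1}/h_n$ and $v_n=h_{n-2}/h_n$ for $n\ge0$. Then $y_0=v_0=0$, and $v_n=y_ny_{n-1}$ for $n\ge1$. By translation invariance it suffices to consider the columns $j=0,1,2$. Row $n$ is $h_n(1,y_n,v_n)$ for $n\ge0$ and vanishes for $n<0$. The required minors are therefore nonnegative if the points $(y_n,v_n)$ lie in order on the graph of a convex function. With
\begin{equation}
\delta_n=y_n-y_{n-1},\qquad\sigma_n=(v_n-v_{n-1})/\delta_n ,
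\end{equation}
we must show that $\delta_n>0$ and $\sigma_{n+1}\ge\sigma_n$ for $n\ge1$. The first property is log-concavity, for which criteria are known \cite{Hansen}. We prove both properties directly.

\subsection{The quadratic factor}

Here $nh_n=h_{n-1}+h_{n-2}/3$, that is, $y_n+v_n/3=n$. Hence $\sigma_n=3(1/\delta_n-1)$, and we need $\delta_n>0$ and $\epsilon_n\equiv\delta_n-\delta_{n+1}\ge0$. One finds $\delta_1=1$ and $\delta_2=\delta_3=1/2$. The second difference of the recurrence is
\begin{equation}
(3+y_{n+1})\epsilon_{n+1}+y_n\epsilon_n=2\delta_{n+1}^2 . \label{quad}
\end{equation}
Let $n\ge2$, and assume $\delta_k>0$ and $\epsilon_k\ge0$ for $k\le n$. Equation (\ref{quad}) at index $n-1$ gives $\epsilon_n\le2\delta_n^2/(3+y_n)$. As $\delta_n\le1/2$, it follows that $\delta_{n+1}\ge\delta_n(2+y_n)/(3+y_n)>0$. Using $(2+y)^2\ge y(3+y)$ we get
\begin{equation}
2\delta_{n+1}^2\ge\frac{2y_n\delta_n^2}{3+y_n}\ge y_n\epsilon_n .
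\end{equation}
By (\ref{quad}), $\epsilon_{n+1}\ge0$, which completes the induction.

\subsection{The cubic factor}

Here $nh_n=h_{n-1}+\kappa h_{n-3}$ with $\kappa=1/512$. Thus $y_1=1$, and $y_n+\kappa y_ny_{n-1}y_{n-2}=n$ for $n\ge2$. Define
\begin{equation}
w_n=\frac{y_{n-1}\delta_{n-1}}{\delta_n},\quad Q_n=\kappa w_nw_{n-1},\quad b_n=\frac1{\delta_{n+1}}-\frac1{\delta_n},\quad e_n=\sigma_{n+1}-\sigma_n\equiv\delta_n(2+d_n),
\end{equation}
with $w_1=Q_1=0$. Then $\sigma_n=y_{n-1}+w_n$ and $w_{n+1}-w_n=\delta_n(1+d_n)$. We will show that $\delta_n>0$ and $|d_n|\le3/2$, which implies $e_n>0$.

{\it Identities.} The first difference of the recurrence is
\begin{equation}
\delta_n+\kappa y_{n-1}y_{n-2}T_n=1,\qquad T_n=\delta_n+\delta_{n-1}+\delta_{n-2}. \label{a1}
\end{equation}
Equivalently, for $n\ge2$,
\begin{equation}
1/\delta_n=1+\kappa y_{n-2}\sigma_n+Q_n . \label{a1p}
\end{equation}
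Taking one more difference and using $\delta_{n-1}\sigma_n=w_n(\delta_n+\delta_{n-1})$ gives
\begin{equation}
b_n=\kappa(\sigma_ne_n+w_ne_{n-1}). \label{a2}
\end{equation}
The definitions give $w_{n+1}-y_n=y_n\delta_nb_n$, and hence $e_n/\delta_n=2+y_nb_n-w_nb_{n-1}$. Inserting (\ref{a1p}) on the left and using (\ref{a2}) at $n$ and $n-1$, we find for $n\ge3$
\begin{equation}
e_n+Q_n(e_n+e_{n-1}+e_{n-2})=2+(\delta_n+\delta_{n-1})b_n . \label{a3}
\end{equation}
At fixed $n\ge3$ write $q=\delta_{n-1}/\delta_n$, $p=\delta_{n-2}/\delta_n$ and $\omega=\kappa y_{n-1}\delta_n$. By (\ref{a1}), $Q_nT_n=p(1-\delta_n)$. We also have $(p-1)/\delta_n=p(b_{n-1}+b_{n-2})$. With these relations, (\ref{a2}) and (\ref{a3}) become
\begin{gather}
b_n=\omega\big[q^2(4+d_n+d_{n-1})+(1+q-q^2)(2+d_n)\big], \label{a4}\\
d_n+Q_n(d_n+d_{n-1}+d_{n-2})=\xi_n, \label{a5}\\
\xi_n=(1+q)b_n-2p(1-\delta_n)(b_{n-1}+b_{n-2})-Q_n\big[(q-1)d_{n-1}+(p-1)d_{n-2}\big]. \label{a6}
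\end{gather}

{\it Induction hypothesis.} Put $\theta_k=1/(1+Q_k)$ and $\bar b=0.135$. We assume that, for all $k<n$,
\begin{equation}
\delta_{k+1}>0,\qquad0\le b_k\le\bar b,\qquad|d_k|\le\tfrac34(2-\theta_k),\qquad|d_k+d_{k-1}|\le\tfrac32 , \label{hyp}
\end{equation}
where $d_0=0$. This holds for $n=3$, since $\delta_1=\delta_2=1$, $\delta_3=254/257$, $b_1=d_1=0$, $b_2=3/254$, $d_2=3/127$ and $\theta_1=\theta_2=1$.

{\it Bounds on the coefficients.} The hypothesis gives $1=\delta_1\ge\dots\ge\delta_n$ and $1\le q\le1+\bar b$. Also $1/p=1-\delta_n(b_{n-1}+b_{n-2})$, so $p^{-2}\ge1-4\bar b\delta_n\ge1-\delta_n$. Hence
\begin{equation}
p(1-\delta_n)\le p^2(1-\delta_n)\le1 . \label{a7}
\end{equation}
Since $T_n\ge3\delta_n$, it follows that
\begin{equation}
Q_n\big[(q-1)+(p-1)\big]\le3\bar b\,Q_n\delta_{n-2}\le\bar b\,p\,Q_nT_n\le\bar b . \label{a8}
\end{equation}
From (\ref{a1}) and $y_{n-2}\ge y_{n-1}-1$ we get
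\begin{equation}
\frac1\omega\ge\frac1{\kappa y_{n-1}}+3y_{n-1}-3\ge2\sqrt{3/\kappa}-3>75 .
\end{equation}
Combining (\ref{a1}) at $n$ and $n+1$ gives $(1+\kappa y_ny_{n-1})\delta_{n+1}=\delta_n[1+Q_n-\omega(1+q)^2]$. As $\omega(1+q)^2<0.07$, we conclude that $\delta_{n+1}>0$. In particular, $b_n$ and $d_n$ are well defined.

For $3\le k\le n$ the hypothesis also gives
\begin{equation}
w_k-w_{k-2}=\delta_{k-1}(2+d_{k-1}+d_{k-2})+(\delta_{k-2}-\delta_{k-1})(1+d_{k-2})\ge\tfrac12(1-\bar b)\,\delta_{k-1}>0 .
\end{equation}
Thus $Q_k$ is nondecreasing up to $k=n$. Consequently both $|d_{n-1}|$ and $|d_{n-2}|$ are at most $\frac34(2-\theta_n)$.

{\it Induction step.} Replace $d_n$ in (\ref{a4}) by a variable $x$ in the interval
\begin{equation}
J=\{x:\ |x|\le\tfrac32,\ |x+d_{n-1}|\le\tfrac32\},
\end{equation}
which contains $0$. Equations (\ref{a4}) and (\ref{a6}) then define affine functions $b(x)$ and $\xi(x)$. Since $1+q-q^2>0$, we have on $J$
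\begin{equation}
0\le b(x)\le\omega\big[2q^2+\tfrac72(1+q)\big]<\frac{10.05}{75}<\bar b . \label{a9}
\end{equation}
The first term of (\ref{a6}) therefore lies in $[0,3\bar b]$. By (\ref{a7}) the second lies in $[-4\bar b,0]$, and by (\ref{a8}) the third has modulus at most $\frac32\bar b$. Hence $|\xi(x)|\le\frac{11}2\bar b<\frac34$.

By (\ref{a5}), $d_n$ is a fixed point of the map
\begin{equation}
\Phi(x)=\theta_n\xi(x)-(1-\theta_n)(d_{n-1}+d_{n-2}).
\end{equation}
For $x\in J$ we have
\begin{align}
|\Phi(x)|&\le\tfrac34\theta_n+\tfrac32(1-\theta_n)=\tfrac34(2-\theta_n),\label{a10}\\
|\Phi(x)+d_{n-1}|&=|\theta_n\xi(x)+\theta_nd_{n-1}-(1-\theta_n)d_{n-2}|\le\tfrac34\theta_n+\tfrac34(2-\theta_n)=\tfrac32 .\label{a11}
\end{align}
So $\Phi$ maps $J$ into itself and has a fixed point there. It is affine with slope $\theta_n\omega(1+q)^2<1$, so its fixed point is unique and equals $d_n$. Equations (\ref{a9}), (\ref{a10}) and (\ref{a11}) now give (\ref{hyp}) for $k=n$, which completes the proof.

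\end{document}
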